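\documentclass[a4paper, 12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand\rn{\mathbb R^n}
\newcommand\re{\mathbb R}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\supp{\operatorname{supp}}

\title[A backward estimate for signed solutions]{A backward estimate for signed solutions to the porous medium equation with exponent near one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider sign-changing local solutions to the porous medium
  equation in any dimension, with an exponent $m>1$ close to one. We
  show that if such a solution is small in a ball at some time, then
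  its size at that time controls it linearly at earlier times. No
  boundary conditions are imposed. It follows that the support of a
  signed solution never shrinks, and that the equation, unlike the heat
  equation, is not null controllable. We also obtain an almost optimal
  growth bound at a waiting interface. The proofs use sliding barriers,
  with contact points excluded by a Carleman estimate whose large
  parameter is $1/(m-1)$.
\end{abstract}

\subjclass[2020]{Primary 35K65, Secondary 35B60, 35R35, 93B05}

\keywords{Porous medium equation, signed solutions, retention property,
  null controllability, Carleman estimates}

\maketitle

\section{Introduction}

This paper concerns the question whether a solution to the porous
medium equation
\begin{equation}\label{eq:PME}
  u_t-\Delta u^m=0, \qquad u^m:=|u|^{m-1}u, \qquad m>1,
\end{equation}
can disappear from an open set in finite time. The solutions are
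local, and they are allowed to change sign. General accounts of the
equation can be found in \cite{DK} and \cite{vazquez}.

For nonnegative solutions the answer is no. This is the classical
\emph{retention property}. For the Cauchy problem it takes the
quantitative form
\begin{equation}\label{eq:BC}
  u(x,t)\le \Big(\frac Tt\Big)^{1/(m-1)}u(x,T), \qquad 0<t\le T,
\end{equation}
see \cite{BC} and \cite{vazquez}. The proof rests on the comparison
principle. It gives no such bound for signed solutions, whose positive
and negative parts annihilate each other.

The question is central to control theory. An equation is \emph{null
controllable} if every initial state can be driven to zero in a given
time by acting on the boundary or on a subdomain. The heat equation has
this property \cite{FI, LR}. It even has nontrivial solutions which
vanish identically after a finite time \cite{jones}. Local
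controllability results are also known for nondegenerate nonlinear
diffusion, see for instance \cite{beceanu}. For \eqref{eq:PME} much less
is available. Coron, D\'iaz, Drici and Mingazzini \cite{CDDM} proved
null controllability in one dimension, using a boundary control
together with a source which depends only on time. Geshkovski
\cite{geshkovski} obtained a local result for a regularized version of
the equation for perturbations of the Barenblatt solution. To our
knowledge, the literature does not decide whether \eqref{eq:PME} is null
controllable by boundary or localized controls alone. Finite speed of
propagation does not decide it, because large controls of either sign
cross the domain arbitrarily fast.

We answer both questions in the negative, in every dimension, when $m$
is close to one. This is a consequence of the following local
counterpart of \eqref{eq:BC}. Solutions are understood in the sense of
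Definition~\ref{def: solution}.

\begin{theorem}\label{thm: backward}
  Let $n\ge1$ and $1<\theta<2$. There are $m_0=m_0(n,\theta)>1$ and
  $N=N(\theta)$ such that the following holds for $1<m<m_0$. Let
  $0<r<R$ and $\Lambda\ge 1$, and let $u$ be a solution to
  \eqref{eq:PME} in $B_R\times(0,T]$ with $|u|^{m-1}\le\Lambda$. If
  $0<t_*\le T$ and
  \begin{equation}\label{eq:small}
    \sup_{B_R}|u(\cdot,T)|^{m-1}\le c\,\Big(\frac{t_*}{\Lambda}\Big)^{N},
  \end{equation}
  where $c=c(n,m,\theta,r,R,T)>0$, then
  \begin{equation}\label{eq:backward}
    \sup_{B_r}|u(\cdot,t_*)|\le
    \Big(\frac{2T}{t_*}\Big)^{\theta/(m-1)}\sup_{B_R}|u(\cdot,T)|.
  \end{equation}
\end{theorem}

In the next two statements $m_0=m_0(n,3/2)$.

\begin{corollary}\label{cor: retention}
  Let $1<m<m_0$, let $\Omega\subset\rn$ be open, and let $u$ be a
  solution to \eqref{eq:PME} in $\Omega\times(0,T]$. Then
  \[
  \supp u(\cdot,s)\subset\supp u(\cdot,t)\qquad\text{for } 0<s<t\le T.
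  \]
  In particular, if $u(\cdot,T)=0$, then $u=0$ in $\Omega\times(0,T]$.
\end{corollary}

Thus no boundary control can drive a nontrivial solution to rest. For
interior controls we state a quantitative result. Let $\Omega$ be a
smooth bounded domain, let $\omega\subset\Omega$ be open, and consider
\begin{equation}\label{eq:control}
  \begin{cases}
    u_t-\Delta u^m=f\mathbf 1_\omega &\text{in }\Omega\times(0,T),\\
    u=0 &\text{on }\partial\Omega\times(0,T),\\
    u(\cdot,0)=u_0 &\text{in }\Omega.
  \end{cases}
\end{equation}

\begin{corollary}\label{cor: control}
  Let $1<m<m_0$ and $T>0$. Suppose that $u_0\in L^\infty(\Omega)$ is
  nonzero on a subset of $\Omega\setminus\overline\omega$ of positive
  measure. Then there are $c>0$ and $\gamma=\gamma(n,m)$ such that, for
  every $f\in L^2(\Omega\times(0,T))$, the solution to
  \eqref{eq:control} satisfies
  \[
  \|u(\cdot,T)\|_{L^\infty(\Omega)}\ge c\,(1+\|f\|_{L^2})^{-\gamma}.
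  \]
\end{corollary}

The same method shows that cancellation cannot hold an interface still
unless the solution is very flat there.

\begin{theorem}\label{thm: waiting}
  Let $1<\theta<2$, $1<m<m_0(n,\theta)$ and $0<r<R$. Let $u$ be a
  solution to \eqref{eq:PME} in $B_R\times(0,T)$ with
  $|u|^{m-1}\le\Lambda$, and suppose that $u=0$ in $B_r\times(0,T)$.
  Then
  \[
  |u(x,t)|^{m-1}\le C\,\frac{(|x|-r)^\theta}{t(T-t)}
  \qquad\text{for } r\le|x|<R,\ 0<t<T,
  \]
  where $C=C(n,m,\theta,r,R,T,\Lambda)$.
\end{theorem}

The range of $\theta$ is optimal up to the endpoints. The equation
$-(F^m)''=F/(m-1)$ has periodic solutions of arbitrarily small amplitude
and period. The corresponding solutions $(t+t_*)^{-1/(m-1)}F(x_1)$, with
$t_*$ small, show that \eqref{eq:backward} fails for $\theta<1$. The
solution
\[
\left(\frac{m-1}{2m(m+1)}\,\frac{(x_1-r)_+^2}{T+\eps-t}\right)^{1/(m-1)},
\qquad \eps>0,
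\]
shows that Theorem \ref{thm: waiting} fails for $\theta>2$.

The closest unique continuation results known to us are for sublinear
equations. Soave and Weth \cite{SW} and R\"uland \cite{ruland} treated
the elliptic equation satisfied by the separable solutions of
\eqref{eq:PME}. Semilinear parabolic versions are due to Banerjee and
Manna \cite{BM} and to Arya and Banerjee \cite{AB}. In these works the
principal part is linear and nondegenerate. In \eqref{eq:PME} the
diffusivity vanishes on the whole nodal set, about which we know nothing
in advance.

We proceed as follows. Write $h=m-1$, and lower a positive barrier until
it touches $|u|^h$. Near the contact point, $|u|^h$ agrees with the
barrier up to a relative error of order $h\log(1/h)$, except where $u$
is negligibly small. In the very weak formulation this error is never
differentiated. Thus $u$ almost solves a linear equation whose
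coefficient is the barrier. A Carleman estimate for that equation, with
the weight also given by the barrier, loses only a factor $h^{-1/2}$.
Hence the error can be absorbed, and contact is impossible. The tools
themselves are classical. We use barriers as in the viscosity theory
\cite{CV}, intrinsic scaling \cite{dibenedetto-book}, and the commutator
method for Carleman estimates, for which see \cite{LRL}.

The assumption that $m$ is close to one is essential for the absorption,
and our argument says nothing about $m\ge m_0$. We have not computed
$m_0$. Note also that the results concern a single solution, and not the
difference of two solutions.

\section{Weak solutions}\label{sec: weak}

We write $B_\rho$ for the open ball of radius $\rho$ centered at the
origin of $\rn$, and $Q_\rho=B_\rho\times(-\rho,\rho)$. The symbols
$\nabla$, $\nabla^2$ and $\Delta$ refer to the space variables. From now
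on
\[
h=m-1\in(0,1].
\]

\begin{definition}\label{def: solution}
  Let $\Omega\subset\rn$ be open and let $I$ be an interval. A function
  $u\in C(\Omega\times I)$ is a \emph{solution} to \eqref{eq:PME}, if
  $\nabla u^m$ is square integrable on compact subsets of
  $\Omega\times I$ and
  \[
  \int\big(-u\zeta_t+\nabla u^m\cdot\nabla\zeta\big)\,dx\,dt=0
  \]
  for all smooth $\zeta$ with compact support in the interior of
  $\Omega\times I$.
\end{definition}

Continuity is no restriction, since locally bounded weak solutions of
any sign have continuous representatives; see \cite{dibenedetto},
\cite{ziemer} and \cite[Chapter 7]{vazquez}. By the classical theory, a
solution is smooth in the open set where it does not vanish.

It is convenient to continue a solution past the final time.

\begin{lemma}\label{extension}
  Let $u$ be a bounded solution in $B_R\times(0,T]$. Then $u$ extends to
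  a solution in $B_R\times(0,\infty)$ such that
  $|u|\le\sup_{B_R}|u(\cdot,T)|$ for $t\ge T$.
\end{lemma}

\begin{proof}
  For $t>T$, take the weak solution with zero lateral boundary values
  and initial values $u(\cdot,T)$. It exists and obeys the maximum
  principle, see \cite[Chapter 5]{vazquez}. When the two weak
  formulations are added, the integrals over $\{t=T\}$ cancel. Thus the
  extension is a bounded weak solution, and hence continuous.
\end{proof}

We also need to know that a solution cannot be of unit size at one point
only. The constant has to be independent of $m$.

\begin{lemma}\label{mean value}
  Let $u$ be a solution in $Q_1$ with $|u|\le M$ and $|u(0,0)|=1$. Then
  $\|u\|_{L^2(Q_1)}\ge c(n,M)>0$.
\end{lemma}

\begin{proof}
  We may assume that $u(0,0)=1$. In the open set $\{u>1/4\}$ the
  function $u$ is smooth and satisfies
  $u_t=\operatorname{div}(mu^h\nabla u)$. Therefore $w=(u-1/2)_+$ is a
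  weak subsolution in $Q_1$ to the linear equation
  \[
  w_t=\operatorname{div}(a\nabla w),\qquad a=m\max\{u,1/2\}^h.
  \]
  Here $1/2\le a\le 2M$. Moser's estimate \cite{moser} gives
  $1/2=w(0,0)\le C(n,M)\|w\|_{L^2(Q_1)}$.
\end{proof}

\section{Carleman estimates}\label{sec: carleman}

This section deals with the linear operator
$he^\psi\partial_t-h^2\Delta$. The function $\psi$ serves both as a
coefficient and, after a small perturbation, as the weight. Given two
functions $\psi$ and $\ph$, we set
\[
b=e^\psi,\qquad q=|\nabla\ph|^2+b\ph_t,\qquad
V=b\,\partial_t+2\nabla\ph\cdot\nabla.
\]
For $\lambda\in\re$ we define, at each point, a quadratic form in
$(\xi,\zeta)\in\rn\times\re$ by
\[
\mathcal B(\xi,\zeta)=4\nabla^2\ph\,\xi\cdot\xi
-4(\nabla\psi\cdot\xi)(\nabla\ph\cdot\xi)+\lambda|\xi|^2
+(Vq-\lambda q)\zeta^2 .
\]

\begin{definition}\label{def: admissible}
  Let $L\ge1$. A function $\psi\in C^3(\overline{Q_{1/8}})$ is
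  \emph{$L$-admissible}, if $\psi(0,0)=0$, $\|\psi\|_{C^3}\le L$, and
  there is $\lambda\in[-L,L]$ such that the form with $\ph=\psi$
  satisfies
  \[
  \mathcal B(\xi,\zeta)\ge L^{-1}(|\xi|^2+\zeta^2)
  \qquad\text{at the origin.}
  \]
\end{definition}

Fix an $L$-admissible $\psi$ and the corresponding $\lambda$, and put
\begin{equation}\label{eq:phi}
  \ph=\psi-\sigma(|x|^2+t^2).
\end{equation}
In $Q_{2r_0}$, the coefficients of the resulting form differ from those
in Definition \ref{def: admissible} by at most $C(n,L)(\sigma+r_0)$.
Hence we may fix $\sigma\in(0,1)$ and $r_0\in(0,1/32)$, depending only on
$n$ and $L$, such that
\begin{equation}\label{eq:positive}
  \mathcal B(\xi,\zeta)\ge\frac1{2L}(|\xi|^2+\zeta^2)
  \qquad\text{in }Q_{2r_0}.
\end{equation}
In this section and in Lemma \ref{no contact}, all constants and all
smallness requirements on $h$ depend only on $n$ and $L$.

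Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and the
inner product of $L^2(\re^{n+1})$. We write
\[
D=h\nabla,\qquad J=1-h^2\Delta,\qquad \|z\|_s=\|J^{s/2}z\|.
\]
Thus $\|z\|_1^2=\|z\|^2+\|Dz\|^2$, and $\|D^\alpha z\|\le\|z\|_2$ for
$|\alpha|\le2$. The Leibniz rule and duality give, uniformly in $h$,
\begin{equation}\label{eq:mapping}
  \|kD^\alpha z\|_{-2}\le C\|k\|_{C^{|\alpha|}}\|z\|\quad(|\alpha|\le2),
  \qquad \|kz\|_{-2}\le C\|k\|_{C^2}\|z\|_{-2}.
\end{equation}
Finally, let
\[
S=-h^2\Delta-q,\qquad P=S+hV.
\]
A direct computation shows that
\begin{equation}\label{eq:conjugate}
  e^{\ph/h}\big(hb\,\partial_t-h^2\Delta\big)e^{-\ph/h}=P+h\Delta\ph .
\end{equation}

\begin{lemma}\label{carleman}
  If $h$ is small, then $h^{1/2}\|z\|_2\le C\|Pz\|$ for all
  $z\in C_0^\infty(Q_{2r_0})$.
\end{lemma}

\begin{proof}
  Let $k=b_t+2\Delta\ph$ be the space-time divergence of $V$.
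  Integrating by parts, we get
  \[
  2\langle -qz,hVz\rangle=h\int(Vq+kq)z^2\,dx\,dt
  \]
  and
  \begin{align*}
    2\langle-h^2\Delta z,hVz\rangle
    &=2h^3\int\nabla z\cdot\big(V\nabla z+z_t\nabla b
      +2\nabla^2\ph\,\nabla z\big)\,dx\,dt\\
    &=h\int\big(-k|Dz|^2+2hbz_t\,\nabla\psi\cdot Dz
      +4\nabla^2\ph\,Dz\cdot Dz\big)\,dx\,dt .
  \end{align*}
  We substitute $hbz_t=hVz-2\nabla\ph\cdot Dz$ and add the two
  identities. This gives
  \begin{align*}
    2\langle Sz,hVz\rangle={}&h\int\mathcal B(Dz,z)\,dx\,dt
    +2h\langle hVz,\nabla\psi\cdot Dz\rangle\\
    &-h\int(k+\lambda)\big(|Dz|^2-qz^2\big)\,dx\,dt .
  \end{align*}
  The last integral equals
  $\langle Sz,(k+\lambda)z\rangle-h\langle z,\nabla k\cdot Dz\rangle$.
  By \eqref{eq:positive},
  \begin{align*}
    \|Pz\|^2\ge{}&\|Sz\|^2+\|hVz\|^2+\frac h{2L}\|z\|_1^2\\
    &-Ch\big(\|Sz\|+\|hVz\|\big)\|z\|_1-Ch^2\|z\|_1^2 .
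  \end{align*}
  For small $h$, Young's inequality yields
  \[
  \|Pz\|^2\ge\frac12\|Sz\|^2+\frac h{4L}\|z\|_1^2 .
  \]
  The claim follows, since $\|z\|_2\le\|Sz\|+C\|z\|$.
\end{proof}

We will apply the estimate to a very weak formulation, so both norms
must be lowered by two derivatives. Shifting the Sobolev index in a
Carleman estimate is a standard device, see for example \cite{DKSU}. In
our case it amounts to replacing a function by its potential.

\begin{lemma}\label{carleman weak}
  If $h$ is small, then $h^{1/2}\|Z\|\le C\|PZ\|_{-2}$ for all
  $Z\in L^2(\re^{n+1})$ with compact support in $Q_{r_0}$.
\end{lemma}

\begin{proof}
  We may assume that the right hand side is finite. Then
  $\|Z_t\|_{-2}<\infty$ by \eqref{eq:mapping}. The space-time
  mollifications $Z_j$ of $Z$ therefore satisfy $\|Z_j-Z\|\to0$ and
  $\|PZ_j-PZ\|_{-2}\to0$. Hence it is enough to consider smooth $Z$.

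  Write $P=b(h\partial_t+\mathcal A)$, where
  $\mathcal A=\sum_{|\alpha|\le2}k_\alpha D^\alpha$. We cut off the
  coefficients $k_\alpha$ outside $Q_{2r_0}$, so that they are defined in
  $\re^{n+1}$ and $\|k_\alpha\|_{C^2}\le C$. Take
  $\eta\in C_0^\infty(B_{2r_0})$ with $\eta=1$ in $B_{r_0}$, and set
  \[
  y=J^{-1}Z,\qquad z=\eta y\in C_0^\infty(Q_{2r_0}).
  \]
  Note that $\|y\|_2=\|Z\|$. For any function $k$ we have
  \begin{equation}\label{eq:commutator}
    [J,k]=-2h\nabla k\cdot D-h^2\Delta k .
  \end{equation}
  Since $Jz=Z+[J,\eta]y$, it follows that
  $\|z\|_2\ge(1-Ch)\|Z\|$.

  Next, we have
  \[
  J(h\partial_t+\mathcal A)y=b^{-1}PZ+\sum_{|\alpha|\le2}[J,k_\alpha]D^\alpha y .
  \]
  By \eqref{eq:mapping} and \eqref{eq:commutator}, this implies
  \[
  \|(h\partial_t+\mathcal A)y\|\le C\|PZ\|_{-2}+Ch\|Z\| .
  \]
  Moreover, $b^{-1}Pz=\eta(h\partial_t+\mathcal A)y+[\mathcal A,\eta]y$
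  and $\|[\mathcal A,\eta]y\|\le Ch\|Z\|$. Lemma~\ref{carleman} now gives
  \[
  h^{1/2}(1-Ch)\|Z\|\le C\|Pz\|\le C\|PZ\|_{-2}+Ch\|Z\|,
  \]
  and the last term can be absorbed when $h$ is small.
\end{proof}

\section{Contact points}\label{sec: contact}

We return to the nonlinear equation. The next lemma takes the place of
the comparison principle in the barrier arguments. The parameter of the
Carleman estimate and the exponent of the equation are tied together by
$h=m-1$.

\begin{lemma}\label{no contact}
  For every $L\ge1$ there is $h_0=h_0(n,L)\in(0,1]$ with the following
  property. Let $0<h<h_0$, let $\psi$ be $L$-admissible, and let $v$ be a
  continuous weak solution to
  \begin{equation}\label{eq:scaled}
    v_t=h\Delta\big(|v|^hv\big)\qquad\text{in }Q_{1/8}.
  \end{equation}
  If $|v|^h\le e^{-\psi}$ in $Q_{1/8}$, then $|v(0,0)|<1$.
\end{lemma}

\begin{proof}
  Put $s=|v|e^{\psi/h}$, so that $0\le s\le1$, and let $y=v/b$. Then
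  $|v|^hv=s^hy$, and \eqref{eq:scaled} becomes
  \[
  hby_t-h^2\Delta y=h^2\Delta\big((s^h-1)y\big)-hb_ty
  \]
  in the sense of distributions. With $\ph$ as in \eqref{eq:phi}, define
  \[
  Y=e^{\ph/h}y,\qquad E=(s^h-1)Y .
  \]
  By \eqref{eq:conjugate},
  \begin{equation}\label{eq:PY}
    PY=\big(h^2\Delta-2\nabla\ph\cdot D+|\nabla\ph|^2-h\Delta\ph\big)E
    -h(b_t+\Delta\ph)Y .
  \end{equation}
  We also have the pointwise bound
  \begin{equation}\label{eq:Y}
    |Y|=b^{-1}s\,e^{-\sigma(|x|^2+t^2)/h}\le Cs\,e^{-\sigma(|x|^2+t^2)/h}.
  \end{equation}

  First we estimate the error $E$. At points where $s\ge h^{n+2}$, we
  have $1-s^h\le h\log(1/s)\le(n+2)h\log(1/h)$. At the remaining points,
  $|E|\le|Y|\le Ch^{n+2}$ by \eqref{eq:Y}. Writing
  $X=\|Y\|_{L^2(Q_{r_0})}$, we obtain
  \begin{equation}\label{eq:E}
    \|E\|_{L^2(Q_{r_0})}\le Ch\log(1/h)X+Ch^{n+2}.
  \end{equation}

  Take $\chi\in C_0^\infty(Q_{r_0})$ with $\chi=1$ in $Q_{r_0/2}$. Then
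  \[
  [P,\chi]=h\big(V\chi-2\nabla\chi\cdot D-h\Delta\chi\big).
  \]
  Hence \eqref{eq:PY} and \eqref{eq:mapping} give
  \[
  \|P(\chi Y)\|_{-2}\le C\|E\|_{L^2(Q_{r_0})}+ChX .
  \]
  By \eqref{eq:Y}, we have $X\le\|\chi Y\|+Ce^{-\sigma r_0^2/(4h)}$. We
  apply Lemma \ref{carleman weak} to $\chi Y$ and use \eqref{eq:E} to get
  \[
  X\le Ch^{1/2}\log(1/h)X+Ch^{n+3/2}+Ce^{-\sigma r_0^2/(4h)} .
  \]
  Consequently, for small $h$,
  \begin{equation}\label{eq:upper}
    X\le Ch^{n+3/2}.
  \end{equation}

  Suppose now that $|v(0,0)|=1$, and let $h<r_0$. The function
  $u(x,t)=v(hx,ht)$ solves \eqref{eq:PME} in $Q_1$. Since
  $|\psi|+|\ph|\le Ch$ in $Q_h$, we have $|u|\le C$ in $Q_1$ and
  $|Y|\ge c|v|$ in $Q_h$. Lemma \ref{mean value} gives
  \[
  X\ge c\|v\|_{L^2(Q_h)}=ch^{(n+1)/2}\|u\|_{L^2(Q_1)}\ge ch^{(n+1)/2}.
  \]
  This contradicts \eqref{eq:upper} when $h$ is small.
\end{proof}

Next we describe the weights which arise from our barriers. Fix
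$1<\theta<2$ and let $\kappa_0=(2+\theta)/4$, so that
$\theta/2<\kappa_0<1$. The function
\[
\Psi_\kappa(s)=-\theta\int_0^s\frac{dp}{\sqrt{1+2\kappa p+p^2}}
\]
is smooth in $(\kappa,s)\in[-1,1]\times[-1/2,1/2]$. By a \emph{model
weight} we mean a function
\[
\psi(x,t)=\Psi_\kappa(\alpha\cdot x-\beta t),\qquad (x,t)\in \overline{Q_{1/8}},
\]
where $\alpha\in\rn$, $\beta\ge0$, $|\alpha|^2+\beta=1$, $|\kappa|\le1$,
and
\begin{equation}\label{eq:alternative}
  \text{either}\quad\kappa\ge\kappa_0\quad\text{or}\quad\alpha=0 .
\end{equation}

\begin{lemma}\label{model weights}
  There are $L\ge1$ and $\nu>0$, depending only on $n$ and $\theta$, such
  that $\psi$ is $L$-admissible whenever $\psi(0,0)=0$ and the distance
  in $C^3(\overline{Q_{1/8}})$ from $\psi$ to some model weight is at
  most $\nu$.
\end{lemma}

\begin{proof}
  Let $\ph=\psi$ be a model weight, and write $\Psi=\Psi_\kappa$. Then
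  $q$ is the following function of $s=\alpha\cdot x-\beta t$:
  \[
  q=|\alpha|^2(\Psi')^2-\beta e^\Psi\Psi' .
  \]
  On functions of $s$, the field $V$ acts as
  $(2|\alpha|^2\Psi'-\beta e^\Psi)\,d/ds$. Since $\Psi(0)=0$,
  $\Psi'(0)=-\theta$ and $\Psi''(0)=\theta\kappa$, at the origin we have
  \[
  q=\theta^2|\alpha|^2+\theta\beta,\qquad
  Vq=\big(2\theta|\alpha|^2+\beta\big)
  \big(2\theta^2\kappa|\alpha|^2+\theta(\theta+\kappa)\beta\big).
  \]
  Further, with $\lambda_0=4\theta(\theta-\kappa)|\alpha|^2\ge 0$,
  \[
  4\nabla^2\psi\,\xi\cdot\xi-4(\nabla\psi\cdot\xi)^2
  =-4\theta(\theta-\kappa)(\alpha\cdot\xi)^2\ge-\lambda_0|\xi|^2 .
  \]
  Expanding the products gives
  \[
  Vq-\lambda_0q=4\theta^3(2\kappa-\theta)|\alpha|^4
  +2\theta^2(4\kappa-\theta)|\alpha|^2\beta+\theta(\theta+\kappa)\beta^2 .
  \]
  If $\kappa\ge\kappa_0$, all three coefficients are positive. If
  $\alpha=0$, the expression is at least $\theta(\theta-1)$. The set of
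  parameters is compact, so $Vq-\lambda_0q\ge c_0(\theta)>0$ in all
  cases. As $0\le q\le4$, the choice $\lambda=\lambda_0+c_0/5$ gives
  \[
  \mathcal B(\xi,\zeta)\ge\frac{c_0}5\big(|\xi|^2+\zeta^2\big)
  \]
  at the origin. The model weights are bounded in $C^3$, and the
  coefficients of $\mathcal B$ at the origin are polynomials in the first
  and second derivatives of $\psi$. The claim follows.
\end{proof}

With this $L$ and with $h_0$ from Lemma \ref{no contact}, we define
\[
m_0(n,\theta)=1+h_0(n,L).
\]
In the original variables, the two lemmas read as follows.

\begin{lemma}\label{barrier lemma}
  Let $1<m<m_0(n,\theta)$ and $\ell,\tau>0$. Let $u$ be a solution to
  \eqref{eq:PME} and $\Pi$ a positive function, with $|u|^h\le\Pi$, in the
  cylinder
  \[
  \mathcal Q=\{(x_1+\ell x,\,t_1+\tau t):(x,t)\in Q_{1/8}\}.
  \]
  Suppose that $\tau\,\Pi(x_1,t_1)=h\ell^2$, and that
  \begin{equation}\label{eq:psi}
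    \psi(x,t)=-\log\frac{\Pi(x_1+\ell x,\,t_1+\tau t)}{\Pi(x_1,t_1)}
  \end{equation}
  is within $C^3$-distance $\nu$ of a model weight. Then
  $|u(x_1,t_1)|^h<\Pi(x_1,t_1)$.
\end{lemma}

\begin{proof}
  The function
  $v(x,t)=\Pi(x_1,t_1)^{-1/h}u(x_1+\ell x,t_1+\tau t)$ solves
  \eqref{eq:scaled} and satisfies $|v|^h\le e^{-\psi}$. Apply Lemmas
  \ref{model weights} and \ref{no contact}.
\end{proof}

\section{Barriers}\label{sec: barriers}

We begin with the waiting interface, where a power of the distance is
sufficient as a barrier.

\begin{proof}[Proof of Theorem \ref{thm: waiting}]
  For $0<\delta<r$, let
  \[
  A=\sup\left\{\frac{t(T-t)\,|u(x,t)|^h}{(|x|-r+\delta)^\theta}:
  r\le|x|<R,\ 0<t<T\right\}<\infty .
  \]
  It is enough to bound $A$ independently of $\delta$. Suppose that $A$ is
  large. The quotient tends to zero uniformly as $t\to0$ or $t\to T$, and
  it is at most $A/2$ when
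  $|x|-r+\delta\ge(2\Lambda T^2/A)^{1/\theta}$. Hence the supremum is
  attained at a point $(x_1,t_1)$ with
  \[
  \ell:=|x_1|-r+\delta\le(2\Lambda T^2/A)^{1/\theta}.
  \]
  Since $u$ vanishes in $B_r\times(0,T)$, we have
  \[
  |u|^h\le\Pi:=A\,\frac{(|x|-r+\delta)^\theta}{t(T-t)}
  \qquad\text{for }r-\delta<|x|<R,\ 0<t<T,
  \]
  with equality at $(x_1,t_1)$. Let
  \[
  \tau=\frac{h\ell^2}{\Pi(x_1,t_1)}
  =\frac{h\ell^{2-\theta}\,t_1(T-t_1)}{A}\le\frac CA\min\{t_1,T-t_1\}.
  \]
  For large $A$, the cylinder $\mathcal Q$ of Lemma \ref{barrier lemma}
  lies in the region above. With $\alpha=x_1/|x_1|$, the function
  \eqref{eq:psi} differs from the model weight
  \[
  \Psi_1(\alpha\cdot x)=-\theta\log(1+\alpha\cdot x)
  \]
  by at most $C(\ell+1/A)$ in $C^3$. The constants do not depend on
  $\delta$. Thus the equality at $(x_1,t_1)$ contradicts Lemma
  \ref{barrier lemma} once $A$ exceeds a constant which depends only on
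  the data.
\end{proof}

The backward estimate needs a barrier with a front which recedes in
time. On one side of the front the barrier grows like the $\theta$th
power of the distance. On the other side it levels off, and it is so
small there that its variation in space is invisible at the intrinsic
scale. These two regimes correspond to the two cases in
\eqref{eq:alternative}.

For $\delta>0$ we use the positive increasing function
\[
H(d)=\tfrac12\big(d+\sqrt{d^2+\delta^2}\big),\qquad d\in\re .
\]
It satisfies $H(d)>d$ and
\begin{equation}\label{eq:H negative}
  \frac{\delta^2}{4|d|+2\delta}\le H(d)\le\frac{\delta^2}{4|d|}
  \qquad\text{for }d<0 .
\end{equation}
If $\rho=\sqrt{d^2+\delta^2}$ and $\kappa=d/\rho$, then
\begin{equation}\label{eq:H kappa}
  H(d)=\frac\rho2(1+\kappa)=\frac\delta2\sqrt{\frac{1+\kappa}{1-\kappa}} .
\end{equation}
Since $(\log H)'(d)=(d^2+\delta^2)^{-1/2}$, we also have
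\begin{equation}\label{eq:H Psi}
  -\theta\log\frac{H(d+\rho s)}{H(d)}=\Psi_\kappa(s)
  \qquad\text{for }|s|\le\tfrac12 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: backward}]
  In this proof $C$ denotes constants depending only on $n$, $m$,
  $\theta$, $r$, $R$ and $T$. We extend $u$ to later times by Lemma
  \ref{extension}. Let $\mu>0$ be any number such that
  \[
  \sup_{B_R}|u(\cdot,T)|^h\le\mu\le c\,(t_*/\Lambda)^N,
  \qquad N=\frac{2\theta(1+3\theta)}{\theta-1}.
  \]
  It suffices to show that
  $|u(\cdot,t_*)|^h\le(2T/t_*)^\theta\mu$ in $B_r$.

  \emph{Choice of the barrier.} Let $0<c_1\le\min\{1/8,1/T\}$ be a small
  constant, to be fixed in terms of $n,m,\theta,r,R$ and $T$. Define
  $\eps$, $A$ and $\delta$ by
  \[
  \eps=c_1t_*\Lambda^{-3},\qquad A=\Lambda\eps^{-\theta},\qquad
  A\Big(\frac{\delta^2}{5T}\Big)^\theta=\mu .
  \]
  Then $\eps\le\min\{1,t_*/8\}$ and
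  $1\le A\le Cc_1^{-\theta}(\Lambda/t_*)^{1+3\theta}$. In particular
  $\delta^2\le5T\mu^{1/\theta}$. By the choice of $N$, we may take $c$ so
  small, depending on $c_1$, that
  \begin{equation}\label{eq:delta}
    A\delta^{\theta-1}\le c_1 .
  \end{equation}
  This implies $\delta\le\eps$, because
  $A\delta^{\theta-1}\ge(\delta/\eps)^{\theta-1}$.

  Let $R_1=(r+R)/2$, and let $G(x)$ be the constant multiple of
  $(|x|^2-r^2)_+^4$ which equals $2T$ when $|x|=R_1$. Then
  \begin{equation}\label{eq:G}
    \|G\|_{C^3(B_R)}\le C,\qquad
    |\nabla^2G|\le C|\nabla G|^{2/3}\quad\text{in }B_R .
  \end{equation}
  For $s\ge2\eps$ we define
  \[
  \Pi_s(x,t)=A\,H\big(G(x)-t+s\big)^\theta
  \qquad\text{in }U=B_R\times(0,5T/4] .
  \]
  We claim that
  \begin{equation}\label{eq:claim}
    |u|^h<\Pi_{2\eps}\qquad\text{in }U .
  \end{equation}
  This proves the theorem. Indeed, for $x\in B_r$ we have $G(x)=0$, and
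  \eqref{eq:H negative} gives
  \[
  \Pi_{2\eps}(x,t_*)=AH(2\eps-t_*)^\theta
  \le A\Big(\frac{\delta^2}{3t_*}\Big)^\theta
  =\Big(\frac{5T}{3t_*}\Big)^\theta\mu .
  \]

  \emph{Sliding.} Let $s\ge2\eps$. At points of $U$ where
  $G(x)-t+s\ge\eps$, we have $\Pi_s>A\eps^\theta=\Lambda\ge|u|^h$. This
  covers all points with $|x|\ge R_1$ or $t\le\eps$, and it covers all of
  $U$ when $s$ is large. By \eqref{eq:H negative} and $\delta\le\eps$,
  \[
  \Pi_s\ge AH(2\eps-5T/4)^\theta>A\Big(\frac{\delta^2}{5T}\Big)^\theta=\mu
  \qquad\text{in }U,
  \]
  so that $|u|^h<\Pi_s$ for $t\ge T$ as well. Thus the strict inequality
  can fail only in the compact set
  $K=\overline{B_{R_1}}\times[\eps,T]$.

  Suppose that \eqref{eq:claim} is false. Then there is a largest
  $s\ge2\eps$ for which $|u|^h\ge\Pi_s$ at some point of $K$. For
  $\Pi=\Pi_s$ we have $|u|^h\le\Pi$ in $U$, with equality at a point
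  $(x_1,t_1)\in K$. Put
  \[
  a=\Pi(x_1,t_1),\quad d=G(x_1)-t_1+s,\quad
  \rho=\sqrt{d^2+\delta^2},\quad \kappa=d/\rho .
  \]
  Since $a\le\Lambda$, we have $H(d)\le\eps$. Hence
  $-t_1<d<\eps\le t_1$, and $\rho\le2t_1\le2T$.

  \emph{Rescaling at the contact point.} Define $\ell,\tau>0$ by
  \[
  \ell^2\left(\frac{|\nabla G(x_1)|^2}{\rho^2}+\frac h{a\rho}\right)=1,
  \qquad \tau=\frac{h\ell^2}a,
  \]
  and let $\alpha=\ell\nabla G(x_1)/\rho$ and $\beta=\tau/\rho$. Then
  $|\alpha|^2+\beta=1$, and therefore
  \begin{equation}\label{eq:scales}
    \tau\le\rho,\qquad \ell^2\le a\rho/h,\qquad
    \ell\,|\nabla G(x_1)|\le\rho .
  \end{equation}
  As $\tau\le2t_1$, the times in the cylinder $\mathcal Q$ of Lemma
  \ref{barrier lemma} lie between $3t_1/4$ and $5T/4$. We shall see in
  both cases below that $\ell^2\le Cc_1$. Hence $\ell\le1$ and
  $\mathcal Q\subset U$ when $c_1$ is small. Let
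  \[
  g(x)=\frac{G(x_1+\ell x)-G(x_1)-\ell\nabla G(x_1)\cdot x}\rho .
  \]
  By Taylor's formula and \eqref{eq:G},
  \begin{equation}\label{eq:remainder}
    \|g\|_{C^3(B_{1/8})}\le\frac C\rho
    \big(\ell^2|\nabla G(x_1)|^{2/3}+\ell^3\big).
  \end{equation}
  If $|g|\le1/4$, then \eqref{eq:H Psi} shows that the function
  \eqref{eq:psi} is
  \[
  \psi(x,t)=\Psi_\kappa\big(\alpha\cdot x-\beta t+g(x)\big).
  \]

  Assume first that $\kappa\ge\kappa_0$. By \eqref{eq:H kappa}, we have
  $\rho\le2H(d)\le2\eps$, and so $\Lambda^3\rho\le Cc_1$. From
  \eqref{eq:scales} we get $\ell^2\le C\Lambda\rho\le Cc_1$, and
  \eqref{eq:remainder} gives
  \[
  \|g\|_{C^3}\le\frac C\rho\big(\ell^{4/3}\rho^{2/3}+\ell^3\big)
  \le C(\Lambda^2\rho)^{1/3}+C(\Lambda^3\rho)^{1/2}\le Cc_1^{1/3}.
  \]
  Thus $\psi$ is within distance $Cc_1^{1/3}$ of the model weight
  $\Psi_\kappa(\alpha\cdot x-\beta t)$.

  Assume then that $\kappa<\kappa_0$. Now \eqref{eq:H kappa} gives
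  $H(d)\le C\delta$, and \eqref{eq:delta} implies
  \[
  a\le CA\delta^\theta\le Cc_1\delta\le Cc_1\min\{1,\rho\}.
  \]
  By \eqref{eq:scales} and \eqref{eq:remainder}, we have
  $\ell^2\le Cc_1$ and
  \[
  |\alpha|^2\le\frac{C\ell^2}{\rho^2}\le\frac{Ca}\rho\le Cc_1,\qquad
  \|g\|_{C^3}\le\frac{C\ell^2}\rho\le Ca\le Cc_1 .
  \]
  Thus $\psi$ is within distance $Cc_1^{1/2}$ of the model weight
  $\Psi_\kappa(-t)$.

  We fix $c_1$ so small that the distance is at most $\nu$ in both cases.
  Then Lemma \ref{barrier lemma} contradicts the equality at
  $(x_1,t_1)$, and \eqref{eq:claim} follows.
\end{proof}

\section{Retention and null controllability}\label{sec: control}

It remains to deduce the two corollaries. In this section
$\theta=3/2$.

\begin{proof}[Proof of Corollary \ref{cor: retention}]
  Take a point of $\Omega$ outside $\supp u(\cdot,t)$. We may assume that
  it is the origin. Choose $B_R\Subset\Omega$ such that $u(\cdot,t)=0$ in
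  $B_R$. By continuity, $u$ is bounded in $B_R\times(s/2,t]$. We apply
  Theorem \ref{thm: backward} in this cylinder, after a translation in
  time. Condition \eqref{eq:small} holds trivially, and hence
  $u(\cdot,s)=0$ in $B_{R/2}$.
\end{proof}

For the control problem we recall two standard facts. First, by the
theory of monotone operators in $H^{-1}(\Omega)$, see \cite{brezis},
problem \eqref{eq:control} has a unique weak solution with
$u\in C([0,T];H^{-1}(\Omega))$ and $u^m\in L^2(0,T;H_0^1(\Omega))$. It
satisfies
\begin{equation}\label{eq:energy}
  \sup_{0\le t\le T}\int_\Omega|u(x,t)|^{m+1}\,dx
  \le\int_\Omega|u_0|^{m+1}\,dx+C\|f\|_{L^2}^2 .
\end{equation}
Second, a nonnegative weak subsolution $w$ to \eqref{eq:PME} in a
cylinder $Q$ satisfies the local estimate
\begin{equation}\label{eq:sup}
  \operatorname*{ess\,sup}_{Q'}w\le
  C\Big(1+\int_Qw^{m+1}\,dx\,dt\Big)^k\qquad\text{for }Q'\Subset Q,
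\end{equation}
where $k=k(n,m)$ and $C=C(n,m,Q,Q')$; see \cite{andreucci} and
\cite[Chapter 1]{DK}.

\begin{proof}[Proof of Corollary \ref{cor: control}]
  Write $M=1+\|f\|_{L^2}^2$. The constants below do not depend on $f$.
  After a translation, there are a ball
  $B_{3r}\Subset\Omega\setminus\overline\omega$ and a function
  $\zeta\in C_0^\infty(B_r)$ with $\int u_0\zeta\,dx=1$.

  Continue $u$ past the time $T$ with $f=0$. The function
  $w=\max\{|u|,\|u_0\|_\infty\}$, extended by the constant
  $\|u_0\|_\infty$ to negative times, is a weak subsolution in
  $B_{3r}\times(-1,T+1)$. By \eqref{eq:energy} and \eqref{eq:sup},
  \[
  |u|^h\le\Lambda:=CM^k\qquad\text{in }B_{2r}\times(0,T+1/2).
  \]
  In particular, $u$ is a solution in $B_{2r}\times(0,T]$ in the sense of
  Definition~\ref{def: solution}.

  The equation and \eqref{eq:energy} give
  \[
  \Big|\int u(x,t)\zeta(x)\,dx-1\Big|
  =\Big|\int_0^t\!\int u^m\Delta\zeta\,dx\,ds\Big|\le CMt .
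  \]
  Hence there is a small constant $c_2\in(0,T]$ such that, at the time
  $t_*=c_2/M$, we have $\sup_{B_r}|u(\cdot,t_*)|^h\ge c_2$.

  We use Theorem \ref{thm: backward} with $R=2r$. Either
  \eqref{eq:small} fails or \eqref{eq:backward} holds, and so
  \[
  \sup_{B_{2r}}|u(\cdot,T)|^h\ge
  \min\Big\{c\Big(\frac{t_*}\Lambda\Big)^N,\
  c_2\Big(\frac{t_*}{2T}\Big)^\theta\Big\}\ge c'M^{-(k+1)N}.
  \]
  This is the claim, with $\gamma=2(k+1)N/(m-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{andreucci} D.~Andreucci, \emph{$L^\infty_{\rm loc}$-estimates
for local solutions of degenerate parabolic equations}, SIAM J. Math.
Anal. \textbf{22} (1991), 138--145.

\bibitem{AB} V.~Arya and A.~Banerjee, \emph{Strong backward uniqueness
for sublinear parabolic equations}, arXiv:2004.12572.

\bibitem{BM} A.~Banerjee and R.~Manna, \emph{Space like strong unique
continuation for sublinear parabolic equations}, arXiv:1812.10246.

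\bibitem{beceanu} M.~Beceanu, \emph{Local exact controllability to
stationary solutions of a semilinear parabolic equation},
arXiv:2406.15684.

\bibitem{BC} Ph.~B\'enilan and M.~G.~Crandall, \emph{Regularizing
effects of homogeneous evolution equations}, Contributions to analysis
and geometry, Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.

\bibitem{brezis} H.~Brezis, \emph{Monotonicity methods in Hilbert spaces
and some applications to nonlinear partial differential equations},
Contributions to nonlinear functional analysis, Academic Press, New
York, 1971, 101--156.

\bibitem{CV} L.~A.~Caffarelli and J.~L.~V\'azquez, \emph{Viscosity
solutions for the porous medium equation}, Proc. Sympos. Pure Math.
\textbf{65}, Amer. Math. Soc., Providence, 1999, 13--26.

\bibitem{CDDM} J.-M.~Coron, J.~I.~D\'iaz, A.~Drici and T.~Mingazzini,
\emph{Global null controllability of the 1-dimensional nonlinear slow
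diffusion equation}, Chin. Ann. Math. Ser. B \textbf{34} (2013),
333--344.

\bibitem{DK} P.~Daskalopoulos and C.~E.~Kenig, \emph{Degenerate
diffusions}, EMS Tracts in Mathematics 1, European Mathematical Society,
Z\"urich, 2007.

\bibitem{dibenedetto} E.~DiBenedetto, \emph{Continuity of weak solutions
to a general porous medium equation}, Indiana Univ. Math. J. \textbf{32}
(1983), 83--118.

\bibitem{dibenedetto-book} E.~DiBenedetto, \emph{Degenerate parabolic
equations}, Springer, New York, 1993.

\bibitem{DKSU} D.~Dos Santos Ferreira, C.~E.~Kenig, J.~Sj\"ostrand and
G.~Uhlmann, \emph{Determining a magnetic Schr\"odinger operator from
partial Cauchy data}, Comm. Math. Phys. \textbf{271} (2007), 467--488.

\bibitem{FI} A.~V.~Fursikov and O.~Yu.~Imanuvilov, \emph{Controllability
of evolution equations}, Lecture Notes Series 34, Seoul National
University, 1996.

\bibitem{geshkovski} B.~Geshkovski, \emph{Null-controllability of
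perturbed porous medium gas flow}, ESAIM Control Optim. Calc. Var.
\textbf{26} (2020), Paper No. 85.

\bibitem{jones} B.~F.~Jones, Jr., \emph{A fundamental solution for the
heat equation which is supported in a strip}, J. Math. Anal. Appl.
\textbf{60} (1977), 314--324.

\bibitem{LR} G.~Lebeau and L.~Robbiano, \emph{Contr\^ole exact de
l'\'equation de la chaleur}, Comm. Partial Differential Equations
\textbf{20} (1995), 335--356.

\bibitem{LRL} J.~Le Rousseau and G.~Lebeau, \emph{On Carleman estimates
for elliptic and parabolic operators. Applications to unique
continuation and control of parabolic equations}, ESAIM Control Optim.
Calc. Var. \textbf{18} (2012), 712--747.

\bibitem{moser} J.~Moser, \emph{A Harnack inequality for parabolic
differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964),
101--134.

\bibitem{ruland} A.~R\"uland, \emph{Unique continuation for sublinear
elliptic equations based on Carleman estimates}, arXiv:1801.05563.

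\bibitem{SW} N.~Soave and T.~Weth, \emph{The unique continuation
property of sublinear equations}, arXiv:1707.07463.

\bibitem{vazquez} J.~L.~V\'azquez, \emph{The porous medium equation.
Mathematical theory}, Oxford University Press, Oxford, 2007.

\bibitem{ziemer} W.~P.~Ziemer, \emph{Interior and boundary continuity of
weak solutions of degenerate parabolic equations}, Trans. Amer. Math.
Soc. \textbf{271} (1982), 733--748.

\end{thebibliography}

\end{document}
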